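\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\SC}{\mathsf{SpCov}}
\newcommand{\SW}{\mathsf{SpWig}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\smin}{\sigma_{\min}}
\newcommand{\Omc}{\Omega^{\mathsf{Cov}}_\gamma}
\newcommand{\Omw}{\Omega^{\mathsf{Wig}}}
\newcommand{\CCc}{\mathcal{C}^{\mathsf{Cov}}_\gamma}
\newcommand{\CCw}{\mathcal{C}^{\mathsf{Wig}}}

\title{Computational Equivalence of Spiked Covariance and\\ Spiked Wigner Models via Noise Cancellation}
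\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Bresler--Harbuzova equivalence between the sparse Spiked Covariance and Spiked Wigner Models, and extend it to the whole hard regime for every polynomial sample size $n\ge d$. The main idea is to cancel the dependence in the noise exactly, against a Gaussian matrix with a negative spike. No perturbation analysis or limit theorem is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many high-dimensional problems, the known efficient algorithms need a much stronger signal than exhaustive search does. Average-case reductions explain such gaps by converting the data of one problem into the data of another \cite{BR13,BBH18,BB19,BB20}. When the conversion works in both directions, every algorithm and every hardness result for one problem also applies to the other.

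Bresler and Harbuzova \cite{BH25} proved such an equivalence, in part of the parameter space, for the two standard models of sparse PCA: the Spiked Covariance Model ($\SC$) and the Spiked Wigner Model ($\SW$). The core of their proof is a long induction that follows the spike through Gram--Schmidt orthogonalization. Three further procedures then repair the distribution of the output. The proof also uses central limit theorems for Wishart matrices, and it takes the direction from $\SW$ to $\SC$ from earlier papers.

We prove both directions directly, and the resulting theorem is stronger.

\begin{theorem}[Informal Version of Theorem~\ref{thm:equiv}]
With at least as many samples as dimensions, $\SC$ and $\SW$ are computationally equivalent throughout their hard regimes.
\end{theorem}

Each direction rests on a three-step algorithm, analyzed by computing the covariance of a Gaussian matrix. The only input from random matrix theory is the textbook bound on extreme singular values. The rest of this section recalls the setting of \cite{BH25} and states the results.

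\subsection{The Two Spiked Models}

Call a random matrix \emph{standard} if its entries are i.i.d.\ $\N(0,1)$. Throughout, $u\in\R^d$ is a unit vector (the planted case) or the zero vector (the null case). In both cases
\[
P:=uu^\top\qquad\text{satisfies}\qquad P^2=P=P^\top .
\]

\paragraph{Spiked Wigner Model.} For $\lambda>0$, let $\SW_u(\lambda)$ be the law of $\lambda P+(X+X^\top)/\sqrt2$, where $X\in\R^{d\times d}$ is standard.

\paragraph{Spiked Covariance Model \cite{JL09}.} For $\theta>0$, let $\SC_u(\theta,n)$ be the law of an $n\times d$ matrix with i.i.d.\ $\N(0,I+\theta P)$ rows. This is the law of $X+\sqrt\theta\,gu^\top$, where $X\in\R^{n\times d}$ and $g\in\R^n$ are standard and independent.

\medskip
In the sparse models $u$ has $k$ nonzero entries. These equal $\pm k^{-1/2}$, or, in the relaxed class of \cite{BH25}, have magnitude at most $k^{-1/2}\,\mathrm{polylog}(d)$. Our reductions work for every unit vector, so they cover both classes. \emph{Detection} asks whether $u=0$, and \emph{recovery} asks for an estimate of $u$.

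\subsection{Parametrization and Phase Diagrams}

A parameter sequence for $\SC$, indexed by $d\to\infty$, has exponents $\mu=(\alpha,\beta,\gamma)$ if $k=d^{\alpha+o(1)}$, $\theta=d^{\beta+o(1)}$ and $n=d^{\gamma+o(1)}$. A sequence for $\SW$ has exponents $\nu=(\alpha,\beta)$ if $k=d^{\alpha+o(1)}$ and $\lambda=d^{\beta+o(1)}$. We always take $\alpha\in(0,1)$ and $\gamma\ge1$. The \emph{canonical correspondence} $\lambda\leftrightarrow\theta\sqrt n$ becomes
\[
f(\alpha,\beta,\gamma)=(\alpha,\beta+\gamma/2).
\]
The hard regime and the computational threshold of $\SW$ are
\[
\Omw=\bigl\{(\alpha,\beta):\alpha/2<\beta<\min\{\alpha,1/2\}\bigr\},\qquad
\CCw=\bigl\{(\alpha,\beta):\beta=\min\{\alpha,1/2\}\bigr\}.
\]
For the slice $\SC_\gamma$ with $\gamma$ fixed, the hard regime $\Omc$ and the threshold $\CCc$ are the preimages of these sets under $f$.

\subsection{Average-Case Reductions and Notions of Equivalence}

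\begin{definition}[Reduction]\label{def:red}
We write $\SC(\mu)\preceq\SW(\nu)$ if every parameter sequence with exponents $\mu$ admits a parameter sequence with exponents $\nu$ and a randomized polynomial-time algorithm $\mathcal A$ such that
\[
\sup_{u}\ \tv\bigl(\mathcal A(\SC_u(\theta,n)),\ \SW_u(\lambda)\bigr)\to0 .
\]
The supremum is over the allowed signals and $u=0$. The algorithm is given the parameters but not $u$. The relation $\SW(\nu)\preceq\SC(\mu)$ is defined in the same way.
\end{definition}

Such an algorithm is a reduction for both detection and recovery in the sense of \cite[Appendices A and B]{BH25}. Those definitions ask for less: the reduction may choose the sequence of dimensions, and it may change $u$ if estimates can be translated back. Here the translation is the identity. Running times count real arithmetic operations, square roots and Gaussian samples.

For $\mu\in\CCc$ and $\nu\in\CCw$, a \emph{reduction at the threshold} from $\mu$ to $\nu$ means the following. For every sequence $\mu_i\to\mu$ in $\Omc$, there is a sequence $\nu_i\to\nu$ in $\Omw$ with $\SC(\mu_i)\preceq\SW(\nu_i)$ for all large $i$. The reverse direction is symmetric.

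\begin{definition}[Equivalence \cite{BH25}]
$\SC_\gamma$ and $\SW$ are \emph{bijectively equivalent} if there are reductions in both directions between $\mu$ and $f(\mu)$ for all $\mu\in\Omc$. They have \emph{equivalent computational thresholds} if every point of $\CCw$ is the target of a reduction at the threshold from some point of $\CCc$, and vice versa.
\end{definition}

\subsection{Our Results}

\begin{theorem}[Main Result 1: Reductions in Both Directions]\label{thm:red}
Let $\mu=(\alpha,\beta,\gamma)$ with $\gamma\ge1$ and $\beta\le0$. Then
\[
\SC(\mu)\preceq\SW(f(\mu))\qquad\text{and}\qquad \SW(f(\mu))\preceq\SC(\mu).
\]
Both reductions preserve $u$ and take time $O(d^2(n+d))$, which is $O(d^{2+\gamma})$ for $n=\lceil d^\gamma\rceil$.
\end{theorem}

\begin{theorem}[Main Result 2: Equivalence]\label{thm:equiv}
Let $\gamma\ge1$.
\begin{enumerate}
\item \textbf{(Bijective Equivalence)} $\SC_\gamma$ and $\SW$ are bijectively equivalent. For every $\mu\in\CCc$ there are also reductions at the threshold in both directions between $\mu$ and $f(\mu)$.
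\item \textbf{(Equivalence of Thresholds)} $\SC_\gamma$ and $\SW$ have equivalent computational thresholds.
\end{enumerate}
\end{theorem}

These statements contain every part of the two main results of \cite{BH25}, Theorems 1.2 and 1.3 there. The table compares the ranges.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}\hline
\textbf{Part} & \textbf{Statement} & \textbf{Range in \cite{BH25}} & \textbf{Range here}\\\hline
1.2(1a) & $\SC\to\SW$ along $f$, hard regime & $\gamma\ge2$ & $\gamma\ge1$\\
1.2(1b) & $\SC\to\SW$ along $f$, threshold & $\gamma\ge1$, $\alpha\le1/2$ & $\gamma\ge1$, all $\alpha$\\
1.2(2) & $\SC\to\SW$ onto the threshold & $\gamma\ge1$, $u$ may change & $\gamma\ge1$, same $u$\\
1.3(1) & Bijective equivalence & $\gamma\ge3$; one point at $\gamma=1$ & $\gamma\ge1$\\
1.3(2) & Equivalent thresholds & $\gamma=1$ or $\gamma\ge3$ & $\gamma\ge1$\\\hline
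\end{tabular}
\end{center}

\section{Overview of Ideas}\label{sec:ideas}

\subsection{Warm Up: Turning a Mean into a Covariance}

Let $H$ be a standard matrix that the reduction draws itself. The rows of $H+\tau HP$ have covariance
\begin{equation}\label{eq:square}
(I+\tau P)^2=I+\bigl((1+\tau)^2-1\bigr)P .
\end{equation}
So a reduction that can multiply $H$ by the unknown matrix $\tau P$ can plant a spike of size about $2\tau$, of either sign.

A spiked Wigner matrix is a noisy copy of $\lambda P$. Multiplying it by $H/(3\sqrt n)$ gives $\tau HP$ plus noise, with $\tau\asymp\lambda/\sqrt n$. This noise depends on $H$, but its conditional covariance is known, so fresh noise can raise that covariance to the identity. Adding $H$ completes the reduction from $\SW$ to $\SC$.

\subsection{Gaussian Cloning as Linear Regression}

For the other direction we begin as in \cite{BH25}. We split the data into two clones $Z_1,Z_2$ and multiply $Z_2$ by a matrix $Q$ with orthonormal rows, computed from $Z_1$. The clones obey an exact regression model $Z_2=\rho Z_1P+E$, where $\rho\approx\theta/2$ and $E$ is independent of $Z_1$. Hence
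\[
QZ_2=\rho\,(QZ_1)P+QE,\qquad\text{and $QE$ has i.i.d.\ $\N(0,I+\rho P)$ rows.}
\]
In \cite{BH25}, $Q$ is the Gram--Schmidt basis of $Z_1$. Then $QZ_1$ is a random triangular matrix whose law depends on $u$, and the signal term has to be estimated. We instead \emph{prescribe} $QZ_1$. Once $n$ exceeds a constant multiple of $d$, it can be made equal to any $d\times d$ matrix of norm at most $0.8\sqrt n$. The choice $QZ_1=\frac{\sqrt n}2I$ gives exactly the desired signal.

\subsection{Cancelling the Spike in the Noise}

One defect remains: the noise has covariance $I+\rho P$ rather than $I$. We remove it by the warm-up with a negative sign. Prescribe $QZ_1=\frac{\sqrt n}2I-\kappa H$ and add $H$ to the product:
\[
QZ_2+H=\underbrace{\tfrac{\rho\sqrt n}{2}P}_{\text{signal}}
+\underbrace{H(I-\kappa\rho P)}_{\text{covariance }I-\rho P}
+\underbrace{QE}_{\text{covariance }I+\rho P}.
\]
Here $\kappa\approx1/2$ is chosen by \eqref{eq:square}. The two noise terms are independent, and their covariances sum to $2I$.

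\section{Notation and Organization of Paper}

We write $\|\cdot\|$ for the Euclidean and operator norms, $\smin$ for the least singular value, and $M\prec M'$ when $M'-M$ is positive definite. A random variable inside $\tv$ stands for its law. Matrices drawn by an algorithm are independent of each other and of the input.

Section~\ref{sec:known} discusses earlier work and derives the main results from one corollary for each direction. Sections~\ref{sec:prelim} and~\ref{sec:prim} collect elementary tools. The two reductions are in Sections~\ref{sec:w2c} and~\ref{sec:c2w}, and Appendix~\ref{app} converts their guarantees into exponents.

\section{Known Reductions and Our Contributions}\label{sec:known}

\subsection{Earlier Work}

\paragraph{From $\SW$ to $\SC$.} The reductions of \cite{BBH18,BB19} are summarized in \cite[Theorem 4.4]{BH25}. They reach the whole threshold for $\gamma=1$ and $\gamma\ge3$, but only $\alpha\le\gamma/6$ for $1<\gamma<3$. The exponent $3$ comes from the convergence of Wishart matrices to the GOE when $n\gg d^3$ \cite{BDER16,JL15}.

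\paragraph{From $\SC$ to $\SW$.} For $\gamma\ge2$, \cite{BH25} applies the central limit theorem of \cite{BBH21} to the inner products of two clones. For smaller $\gamma$ it uses Gram--Schmidt perturbation, followed by ``flipping'', Bernoulli denoising and Gaussianization. We know of no other proof. The later paper \cite{BH26} builds on these reductions, and \cite{DFW26} describes the full equivalence as a conjecture.

\paragraph{Ideas we borrow.} Gaussian cloning is taken from \cite{BBH18}. Applying an orthonormal frame of one clone to the other is the idea of \cite{BH25}, and Lemma~\ref{lem:pad} adapts arguments from Section~6.2 and Appendix~C.1 of that paper. Lemma~\ref{lem:complete} is classical linear algebra, and it underlies Hansen and Torgersen's comparison of linear normal experiments \cite{HT74}. Adding noise of complementary covariance also appears in the Bernoulli rotations of \cite{BB20}. That paper produces negative spikes too, by inverting a Wishart matrix. A regression view of sparse PCA, with one coordinate regressed on the others, appears in \cite{BPP18}.

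To our knowledge, the new steps are prescribing $QZ_1$ in this reduction and using $H$ twice, as a multiplier and as a summand, to create or cancel a spike.

\subsection{Deriving the Equivalence}

Theorem~\ref{thm:red} is the conjunction of Corollaries~\ref{cor:w2c} and~\ref{cor:c2w} below.

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Every $\mu\in\Omc$ has $\beta<(1-\gamma)/2\le0$, so Theorem~\ref{thm:red} gives bijective equivalence. On the slice, $f$ is a translation that maps $\Omc$ onto $\Omw$ and $\CCc$ onto $\CCw$. Fix $\mu\in\CCc$. Given $\mu_i\to\mu$ in $\Omc$, take $\nu_i=f(\mu_i)$. Given $\nu_i\to f(\mu)$ in $\Omw$, take $\mu_i=f^{-1}(\nu_i)$. This gives both reductions at the threshold. Item 2 follows because $f:\CCc\to\CCw$ is a bijection.
\end{proof}

In particular, hardness of $\SW$ transfers to every slice $\gamma\ge1$ with the same class of signals. This includes the region $1<\gamma<3$, $\alpha>\gamma/6$, left open in \cite[Figure 1(b)]{BH25}.

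\section{Preliminaries}\label{sec:prelim}

\subsection{Total Variation and Gaussian Matrices}

We use the triangle inequality, data processing and convexity for $\tv$, together with
\begin{equation}\label{eq:tv}
\tv(X,X')\le\Pr[X\ne X'],\qquad \tv\bigl(\N(a,I),\N(b,I)\bigr)\le\tfrac12\|a-b\| .
\end{equation}

\begin{fact}[Extreme Singular Values {\cite[Theorem II.13]{DS01}}]\label{fact:sv}
Let $X\in\R^{n\times d}$ be standard, with $n\ge d$, and let $t>0$. Each of the events $\|X\|\ge\sqrt n+\sqrt d+t$ and $\smin(X)\le\sqrt n-\sqrt d-t$ has probability at most $e^{-t^2/2}$.
\end{fact}

\begin{lemma}[Rotation Invariance]\label{lem:rot}
Let $E$ have i.i.d.\ $\N(0,\Sigma)$ rows and be independent of a random variable $F$. Let $Q$ be a matrix of fixed size, determined by $F$, with $QQ^\top=I$. Then $QE$ has i.i.d.\ $\N(0,\Sigma)$ rows and is independent of $F$.
\end{lemma}

\begin{proof}
Given $F$, the matrix $QE$ is centered Gaussian, and its rows $i$ and $j$ have cross-covariance $(QQ^\top)_{ij}\Sigma=\delta_{ij}\Sigma$. This law does not depend on $F$.
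\end{proof}

\subsection{Gaussian Cloning}

\begin{lemma}[Regression of One Clone on the Other]\label{lem:clone}
Let $Z\sim\SC_u(\theta,n)$, and let $N\in\R^{n\times d}$ be standard and independent of $Z$. Put
\[
Z_1=\frac{Z+N}{\sqrt2},\qquad Z_2=\frac{Z-N}{\sqrt2},\qquad \rho=\frac{\theta}{2+\theta}.
\]
Then $Z_1\sim\SC_u(\theta/2,n)$. The matrix $E=Z_2-\rho Z_1P$ is independent of $Z_1$ and has i.i.d.\ $\N(0,I+\rho P)$ rows.
\end{lemma}

\begin{proof}
The rows $(z_1,z_2,e)$ of $(Z_1,Z_2,E)$ are i.i.d.\ centered Gaussian vectors. Both $z_1$ and $z_2$ have covariance $I+\frac\theta2P$, and their cross-covariance is $\frac\theta2P$. Therefore
\[
\mathrm{Cov}(e,z_1)=\tfrac\theta2P-\rho\bigl(1+\tfrac\theta2\bigr)P=0,\qquad
\mathrm{Cov}(e,e)=\mathrm{Cov}(e,z_2)=I+\tfrac\theta2(1-\rho)P=I+\rho P.\qedhere
\]
\end{proof}

\section{Two Simple Reduction Primitives}\label{sec:prim}

\subsection{Completing to Orthonormal Rows}

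\begin{lemma}[Completion]\label{lem:complete}\leavevmode
\begin{enumerate}
\item[(a)] Let $n\ge d$ and $A\in\R^{n\times d}$ with $\|A\|<1$. There is $B\in\R^{n\times n}$ with $AA^\top+BB^\top=I$.
\item[(b)] Let $n\ge2d$, $D\in\R^{n\times d}$ and $A\in\R^{d\times d}$ with $A^\top A\prec D^\top D$. There is $Q\in\R^{d\times n}$ with $QQ^\top=I$ and $QD=A$.
\end{enumerate}
Testing the hypothesis, and applying $B$ or $Q$ to an $n\times d$ matrix, takes time $O(d^2n)$.
\end{lemma}

\begin{proof}
For $M\in\R^{d\times d}$ with $\|M\|<1$, let $C_M$ be the Cholesky factor of $I-MM^\top$, so that $MM^\top+C_MC_M^\top=I$.

(a) Write $A=UM$, where $U\in\R^{n\times d}$ has orthonormal columns. Then $\|M\|<1$. The matrix $B=UC_MU^\top+I-UU^\top$ satisfies $BB^\top=I-UMM^\top U^\top=I-AA^\top$.

(b) Write $D=UR$ in the same way. Since $R^\top R\succ A^\top A$, the matrix $R$ is invertible and $M=AR^{-1}$ has $\|M\|<1$. Since $n\ge2d$, there is $V\in\R^{n\times d}$ with orthonormal columns and $V^\top U=0$. The matrix $Q=MU^\top+C_MV^\top$ satisfies $QQ^\top=I$ and $QD=MR=A$.

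The matrices $U$ and $V$ come from orthonormalizing at most $3d$ vectors in $\R^n$, namely the given columns followed by coordinate vectors. Each hypothesis is tested by a $d\times d$ Cholesky factorization, and $B$ is applied in its factored form. All of this takes time $O(d^2n)$.
\end{proof}

\subsection{Increasing the Number of Samples}

The next lemma is needed only at the endpoint $\gamma=1$.

\begin{lemma}[Padding]\label{lem:pad}
Let $Z\sim\SC_u(\theta,n)$ and $m\ge n$. Append $m-n$ standard rows to $Z$, and multiply on the left by a Haar orthogonal matrix $O\in\R^{m\times m}$. The result is within total variation distance $\sqrt{2\theta}$ of $\SC_u(\theta n/m,m)$.
\end{lemma}

\begin{proof}
The padded matrix is a standard matrix plus $\sqrt\theta\,\bar gu^\top$, where $\bar g$ is $g\sim\N(0,I_n)$ extended by zeros. By Lemma~\ref{lem:rot} with $F=(O,g)$, the result and the target have the laws of
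\[
X+\sqrt\theta\,\|g\|\,vu^\top\qquad\text{and}\qquad X+\sqrt{\theta n/m}\,\|g'\|\,vu^\top .
\]
Here $X\in\R^{m\times d}$ and $g'\in\R^m$ are standard, $v$ is uniform on the unit sphere of $\R^m$, and $X,g,g',v$ are independent. Conditioning on $g,g',v$ and using \eqref{eq:tv} bounds the distance by
\[
\tfrac{\sqrt\theta}2\,\E\Bigl|\|g\|-\sqrt{n/m}\,\|g'\|\Bigr|
\le\tfrac{\sqrt\theta}2\Bigl(\E\bigl|\|g\|-\sqrt n\bigr|+\E\bigl|\|g'\|-\sqrt m\bigr|\Bigr).
\]
Finally, $\E\bigl|\|g\|-\sqrt n\bigr|\le n^{-1/2}\,\E\bigl|\|g\|^2-n\bigr|\le\sqrt2$, and the same bound holds for $g'$.
\end{proof}

\section{Creating a Spike: Reduction from $\SW$ to $\SC$}\label{sec:w2c}

The guarantee for Algorithm~\ref{alg:w2c} in Theorem~\ref{thm:w2c} gives the following corollary (see Appendix~\ref{app}).

\begin{corollary}[Canonical Reduction from $\SW$ to $\SC$]\label{cor:w2c}
If $\mu=(\alpha,\beta,\gamma)$ has $\gamma\ge1$ and $\beta\le0$, then $\SW(f(\mu))\preceq\SC(\mu)$, in time $O(d^2n)$.
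\end{corollary}

\begin{algorithm}[H]\DontPrintSemicolon
\caption{$\mathtt{WigToCov}(Y,n)$}\label{alg:w2c}
\KwIn{a symmetric $Y\in\R^{d\times d}$ and an integer $n\ge d$}
Draw standard $N\in\R^{d\times d}$ and $H,G\in\R^{n\times d}$. Set $Y_0=Y/\sqrt2+(N-N^\top)/2$.\;
Set $A=H/(3\sqrt n)$ if $\|H\|<3\sqrt n$, and $A=0$ otherwise. Take $B$ from Lemma~\ref{lem:complete}(a).\;
Return $Z=(H+AY_0+BG)/\sqrt2$.\;
\end{algorithm}

\begin{theorem}[TV Guarantee for $\mathtt{WigToCov}$]\label{thm:w2c}
Let $n\ge d$ and $Y\sim\SW_u(\lambda)$. Algorithm~\ref{alg:w2c} runs in time $O(d^2n)$, and its output satisfies
\[
\tv\bigl(Z,\SC_u(\theta,n)\bigr)\le e^{-n/2},\qquad\text{where}\quad
\theta=\tau+\frac{\tau^2}2,\quad \tau=\frac{\lambda}{3\sqrt{2n}} .
\]
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:complete}. The symmetric and antisymmetric parts of a standard matrix are independent. Hence $Y_0=\lambda P/\sqrt2+X$, with $X$ standard and independent of $(H,G)$.

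The block matrix $[A\ \,B]$ is determined by $H$ and has orthonormal rows. By Lemma~\ref{lem:rot}, $X'=AX+BG$ is standard and independent of $H$. By \eqref{eq:square}, the matrix
\[
Z^*=\frac{H(I+\tau P)+X'}{\sqrt2}
\]
therefore has i.i.d.\ centered Gaussian rows with covariance $\frac12\bigl((I+\tau P)^2+I\bigr)=I+\theta P$.

We have $Z=Z^*$ whenever $\|H\|<3\sqrt n$. By Fact~\ref{fact:sv} with $t=\sqrt n$, this fails with probability at most $e^{-n/2}$. Now apply \eqref{eq:tv}.
\end{proof}

\section{Cancelling a Spike: Reduction from $\SC$ to $\SW$}\label{sec:c2w}

The guarantee for Algorithm~\ref{alg:c2w} in Theorem~\ref{thm:c2w}, together with padding, gives the other direction (see Appendix~\ref{app}).

\begin{corollary}[Canonical Reduction from $\SC$ to $\SW$]\label{cor:c2w}
If $\mu=(\alpha,\beta,\gamma)$ has $\gamma\ge1$ and $\beta\le0$, then $\SC(\mu)\preceq\SW(f(\mu))$, in time $O(d^2(n+d))$.
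\end{corollary}

\begin{algorithm}[H]\DontPrintSemicolon
\caption{$\mathtt{CovToWig}(Z,\theta)$}\label{alg:c2w}
\KwIn{$Z\in\R^{n\times d}$ with $n\ge100d$, and $\theta>0$; put $\rho=\frac\theta{2+\theta}$ and $\kappa=\frac1{1+\sqrt{1-\rho}}$}
Draw standard $N\in\R^{n\times d}$ and $H\in\R^{d\times d}$. Set $Z_1=(Z+N)/\sqrt2$ and $Z_2=(Z-N)/\sqrt2$.\;
Set $A=\frac{\sqrt n}2I-\kappa H$. If $A^\top A\prec Z_1^\top Z_1$, take $Q$ with $QQ^\top=I$ and $QZ_1=A$ from Lemma~\ref{lem:complete}(b). Otherwise let $Q$ be the first $d$ rows of $I_n$.\;
Set $T=QZ_2+H$ and return $Y=(T+T^\top)/2$.\;
\end{algorithm}

\begin{theorem}[TV Guarantee for $\mathtt{CovToWig}$]\label{thm:c2w}
Let $n\ge100d$ and $Z\sim\SC_u(\theta,n)$. Algorithm~\ref{alg:c2w} runs in time $O(d^2n)$, and its output satisfies
\[
\tv\bigl(Y,\SW_u(\lambda)\bigr)\le2e^{-n/200},\qquad\text{where}\quad
\lambda=\frac{\rho\sqrt n}2=\frac{\theta\sqrt n}{4+2\theta}.
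\]
\end{theorem}

\begin{proof}
The running time follows from Lemma~\ref{lem:complete}. By Lemma~\ref{lem:clone}, $Z_2=\rho Z_1P+E$, where $E$ is independent of $(Z_1,H)$. Define, on the whole probability space,
\[
T^*=\rho AP+QE+H=\lambda P+H(I-\kappa\rho P)+QE .
\]

\emph{Step 1: The law of $T^*$.} In both branches of the algorithm, $Q$ is determined by $(Z_1,H)$ and has orthonormal rows. By Lemma~\ref{lem:rot}, $QE$ is independent of $H$ and has i.i.d.\ $\N(0,I+\rho P)$ rows. Since $1-\kappa\rho=\sqrt{1-\rho}$, identity \eqref{eq:square} shows that $H(I-\kappa\rho P)$ has i.i.d.\ $\N(0,I-\rho P)$ rows. The sum of these two matrices is thus $\sqrt2X$ with $X$ standard, and
\[
\frac{T^*+(T^*)^\top}2=\lambda P+\frac{X+X^\top}{\sqrt2}\sim\SW_u(\lambda).
\]

\emph{Step 2: $T=T^*$ with high probability.} The matrix $Z_1$ is a standard matrix times $(I+\frac\theta2P)^{1/2}$, and this factor cannot decrease $\smin$. Apply Fact~\ref{fact:sv} twice, with $t=\sqrt n/10\ge\sqrt d$. With probability at least $1-2e^{-n/200}$,
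\[
\smin(Z_1)>0.8\sqrt n\qquad\text{and}\qquad\|H\|<0.3\sqrt n .
\]
Since $\kappa\le1$, on this event $\|A\|<0.8\sqrt n<\smin(Z_1)$. Then $A^\top A\prec Z_1^\top Z_1$, so $QZ_1=A$ and $T=\rho\,QZ_1P+QE+H=T^*$. Now apply \eqref{eq:tv}.
\end{proof}

\begin{remark}[Unknown $\theta$]
Like the Gram--Schmidt reduction of \cite{BH25}, Algorithm~\ref{alg:c2w} takes $\theta$ as an input. The reduction of \cite{BH25} for $n\gg d^2$ does not, and in that range ours need not either. With the fixed choice $\kappa=1/2$, the noise rows in Step 1 have covariance $2(I+xP)$, where $x=\rho^2/8$. The KL divergence from the desired noise is $\frac d2(x-\log(1+x))\le dx^2/4$. By Pinsker's inequality the error grows by at most $\theta^2\sqrt d$, which tends to zero on $\Omc$ for all $\gamma\ge3/2$.
\end{remark}

\appendix
\section{Deferred Proofs}\label{app}

The bounds above are uniform in $u$ and include the null case $u=0$. Since $u$ is preserved, so is $k$. It remains to check the other exponents.

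\begin{proof}[Proof of Corollary~\ref{cor:w2c}]
Given $\lambda=d^{\beta+\gamma/2+o(1)}$, apply Theorem~\ref{thm:w2c} with $n=\lceil d^\gamma\rceil\ge d$. Then $\tau=d^{\beta+o(1)}$. Since $\beta\le0$, also $\theta=\tau(1+\tau/2)=d^{\beta+o(1)}$. The error is at most $e^{-d/2}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:c2w}]
Let $Z\sim\SC_u(\theta,n)$ with $\theta=d^{\beta+o(1)}$ and $n=d^{\gamma+o(1)}$. Put
\[
\theta_1=\min\{\theta,1/\log d\},\qquad m=\max\{n,100d\},\qquad\theta_2=\theta_1n/m .
\]
Since $\beta\le0$ and $\gamma\ge1$, we have $m=d^{\gamma+o(1)}$ and $\theta_2=d^{\beta+o(1)}$, with $\theta_2\to0$.

First replace $Z$ by $\sqrt a\,Z+\sqrt{1-a}\,N$, where $a=\theta_1/\theta$ and $N$ is standard. The result has law $\SC_u(\theta_1,n)$. (If $\beta<0$, this step does nothing for large $d$.) Next, if $m>n$, apply Lemma~\ref{lem:pad}. In that case $m=100d$, so drawing $O$ by orthonormalizing a standard matrix, and applying it, costs $O(d^3)$. The data are now within $\sqrt{2\theta_1}$ of $\SC_u(\theta_2,m)$.

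Finally, run Algorithm~\ref{alg:c2w} with parameter $\theta_2$. By Theorem~\ref{thm:c2w}, data processing and the triangle inequality, the output is within $\sqrt{2\theta_1}+2e^{-m/200}=o(1)$ of $\SW_u(\lambda)$, where
\[
\lambda=\frac{\theta_2\sqrt m}{4+2\theta_2}=d^{\beta+\gamma/2+o(1)} .
\]
The total time is $O(d^2m)=O(d^2(n+d))$.
\end{proof}

\end{document}
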